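\documentclass[10pt,a4paper]{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{rems}[lemma]{Remarks}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Z}{{\bf Z}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title[The degree of rapid decay]{The degree of rapid decay of Coxeter groups and of subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the optimal exponent in property (RD) for every finitely generated group that virtually embeds in a right-angled Artin group. It is attained, and it is the largest value of $(3k+l)/2$ for which the group contains $F_2^k\times\Z^l$. For a Coxeter group it can be read off the diagram.
\end{abstract}
\maketitle

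Let $G$ be a discrete group with a length function, which is a word length unless we say otherwise. For $f\in{\bf C}G$ let $\|f\|_*$ be the norm of convolution by $f$ on $\ell^2(G)$, and for $r\geq1$ put
$$C_G(r)=\sup\{\|f\|_*\ :\ \|f\|_2=1,\ f\hbox{ is supported in the ball of radius }r\}.$$
The group has {\it property (RD)} if $C_G(r)=O(r^s)$ for some $s$. Following B. Nica \cite{Nica}, the infimum of these $s$ is its {\it degree of rapid decay}. The degree is half the degree of growth for groups of polynomial growth (see \cite{Jolissaint}, \cite{Nica}), and it is $3/2$ for non-elementary hyperbolic groups (see \cite{Haagerup}, \cite{Harpe}, \cite{Nica2}). Optimal exponents have come up again recently. A. Bendikov, A. Boyer and Ch. Pittet \cite{BBP} relate them to asymptotic Schur orthogonality, and A. Boyer and T. Nguyen \cite{BN} obtain the optimal bound for vector-radial functions on $\tilde A_2$ groups.

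I. Chatterji and K. Ruane \cite{CR} proved property (RD) for groups acting properly, with uniformly bounded stabilizers, on finite dimensional CAT(0) cube complexes. This covers Coxeter groups and right-angled Artin groups (see also \cite{CHR}). Counting medians in a complex of dimension $D$ bounds the degree by $3D/2$. This number depends on the complex and can be arbitrarily far from the truth, and to our knowledge the degree of a general Coxeter group was not known. In this article we compute the degree for all subgroups of right-angled Artin groups, with no assumption of cocompactness or convexity. All right-angled Artin groups are finitely generated here. Write $F_2$ for the free group of rank two and set
$$\delta(G)=\max\{3k+l\ :\ G\hbox{ has a subgroup isomorphic to }F_2^k\times\Z^l\}.$$

\begin{thm}\label{main}
Let $G$ be a finitely generated group, and suppose that a subgroup of finite index of $G$ embeds in a right-angled Artin group. Then there is $C\geq1$ such that
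$$C^{-1}r^{\delta(G)/2}\leq C_G(r)\leq C\,r^{\delta(G)/2}\qquad\hbox{for all }r\geq1.$$
The same holds for an arbitrary subgroup $G$ of a right-angled Artin group $A$, with the length induced by the standard generators of $A$. In that case the constant in the upper bound depends only on the number of these generators.
\end{thm}

The lower bound is elementary. For the upper bound we estimate a trilinear form by giving every triangle a centre, as in \cite{RRS} and \cite{Lafforgue}. In a product with the $\ell^1$ metric we do this one coordinate at a time, as in \cite{Chatterji}. Our centres are cosets, as in the work of C. Dru\c tu and M. Sapir on relatively hyperbolic groups \cite{DS} (see also \cite{Sapir}). The new point is their choice. In an irreducible right-angled Artin group a geodesic may have long projections on many parallel cosets. We first show that the central coset can nevertheless be chosen so that the projections of a side, on all the cosets that occur for this side, have linearly bounded total length. We then pass to products, and conclude by an induction on the number of generators which is uniform over all subgroups.

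F. Haglund and D. Wise \cite{HW2} proved that finitely generated Coxeter groups satisfy the hypothesis of the theorem. For an irreducible non-spherical set $J$ of Coxeter generators, put $w(J)=|J|-1$ if $J$ is affine and $w(J)=3$ otherwise.

\begin{cor}\label{coxeter}
Let $(W,S)$ be a Coxeter system with $S$ finite. The degree of rapid decay of $W$ is attained and is equal to
$$\frac12\max\big(w(J_1)+\dots+w(J_p)\big),$$
where the maximum is over all families of pairwise disjoint, pairwise commuting, irreducible non-spherical subsets $J_1,\dots,J_p$ of $S$.
\end{cor}

\section{The case of an irreducible graph.}

Let $A$ be the right-angled Artin group of a graph with vertex set $V$, so that adjacent vertices commute, and let $n=|V|$. In Sections 1 to 3 the letter $c$ denotes positive constants that depend only on $n$. For $L\subset V$ we write $A_L$ for the subgroup generated by $L$.

Two vertices are {\it linked} if they are equal or not adjacent. Two subsets of $V$ are {\it orthogonal} if no vertex of one is linked to a vertex of the other. The {\it components} of $L\subset V$ are the classes of the equivalence relation on $L$ generated by linking. They are pairwise orthogonal, and $L$ is {\it irreducible} if it has exactly one component.

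The Cayley graph of $A$, with its distance $d$, is the $1$-skeleton of a CAT(0) cube complex. Each hyperplane is labelled by an element of $V$. We use the following standard facts, see for instance \cite{HW1}.

\begin{itemize}
\item[(a)] The set $\W(x,y)$ of hyperplanes separating $x$ from $y$ has $d(x,y)$ elements. It is ordered by declaring $h<h'$ when $h$ separates $x$ from $h'$. Two elements are incomparable exactly when they cross, so elements with linked labels are comparable. If $h'$ covers $h$, then their labels are linked. (Some geodesic crosses them consecutively, and two consecutive edges with adjacent labels span a square.)

\item[(b)] Let $I(x,y)$ be the set of elements of $A$ lying on geodesics from $x$ to $y$. The map $m\mapsto\W(x,m)$ is a bijection from $I(x,y)$ to the lower sets of $\W(x,y)$, and geodesics correspond to maximal chains of lower sets. For $m\in I(x,y)$ we have $\W(x,y)=\W(m,x)\sqcup\W(m,y)$. The order of $\W(m,y)$ is the induced one, and the order of $\W(m,x)$ is opposite to the induced one. Any three points have a unique {\it median}, which lies in their three intervals.

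\item[(c)] A coset $R=gA_L$ is convex. The nearest point projection $\pi_R$ is $1$-Lipschitz, and $\pi_{aR}(ax)=a\pi_R(x)$ for $a\in A$. The number
$$d_R(x,y)=d(\pi_Rx,\pi_Ry)$$
counts the elements of $\W(x,y)$ that {\it meet} $R$, that is, separate two points of $R$. In particular $d_R(x,y)=d(\pi_Rx,m)+d(m,\pi_Ry)$ if $m\in R\cap I(x,y)$.

\item[(d)] For $v\in V$ the cosets of $A_{V\setminus\{v\}}$, which we call {\it $v$-cosets}, are the vertices of a tree $T_v$ whose edges are the hyperplanes labelled $v$. The map $A\to\prod_vT_v$ is an isometric embedding for the $\ell^1$ metric.
\end{itemize}

\begin{defi}
A non-empty set $L\subset V$ is {\it active} for $(m,x)$ if there is a lower set $I$ of $\W(m,x)$ with the following properties. All labels of $I$ lie in $L$, and $I$ contains two subsets $B_1,B_2$, each carrying every label of $L$, such that every element of $B_1$ is smaller than every element of $B_2$.
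\end{defi}

\begin{lemma}\label{nested}
Two sets that are active for $(m,x)$ are nested or orthogonal.
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be active, with data $I,B_1,B_2$ and $I',B'_1,B'_2$. If $I'$ contains an element of $B_2$, then it contains $B_1$, so $L\subset L'$. If $I$ contains an element of $B'_2$, then $L'\subset L$. Otherwise $B_2\subset I\setminus I'$ and $B'_2\subset I'\setminus I$. Since $I$ and $I'$ are lower sets, no element of $B_2$ is then comparable to an element of $B'_2$. By (a), $L$ and $L'$ are orthogonal.
\end{proof}

\begin{defi}\label{admissible}
A $v$-coset is {\it admissible} for $(x,y)$ if it contains a point $m\in I(x,y)$ such that no set $L$ with $v\in L\neq V$ is active for both $(m,x)$ and $(m,y)$.
\end{defi}

\begin{prop}\label{centre}
Suppose that $V$ is irreducible, and let $m$ be the median of $x,y,z\in A$. There is $v\in V$ such that the $v$-coset containing $m$ is admissible for each of $(x,y)$, $(y,z)$ and $(z,x)$.
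\end{prop}

\begin{proof}
Consider the proper subsets of $V$ that are active for at least two of the pairs $(m,x)$, $(m,y)$, $(m,z)$. Any two of them are active for a common pair. By Lemma \ref{nested}, the maximal ones are therefore pairwise orthogonal. Since they are proper and $V$ is irreducible, they do not cover $V$. Any $v$ outside their union will do.
\end{proof}

We order $V$ once and for all and take the first such $v$. The resulting coset will be called the {\it central coset} of $(x,y,z)$. It depends $A$-equivariantly on the triple.

\begin{prop}\label{packing}
For all $x,y\in A$,
$$\sum_{R\ {\rm admissible\ for}\ (x,y)}\big(1+d_R(x,y)\big)\leq c\,\big(1+d(x,y)\big).$$
\end{prop}

\begin{proof}
Fix $v$. The $v$-cosets that intersect $I(x,y)$ lie on the geodesic of $T_v$ between the images of $x$ and $y$, so there are at most $1+d(x,y)$ of them. By (c), it is enough to show that a hyperplane $h_0\in\W(x,y)$ meets at most $c$ admissible $v$-cosets.

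List the admissible $v$-cosets met by $h_0$ in their order from $x$ to $y$. In the coset $R_a$ choose $m_a$ as in Definition \ref{admissible}, and put $I_a=\W(x,m_a)$. For $a<b$ the set $U_{ab}=I_b\setminus I_a$ contains a hyperplane labelled $v$. Colour the pair $\{a,b\}$ by the component containing $v$ of the set of labels of $U_{ab}$. There are at most $2^n$ colours. If the list is longer than a constant depending on $n$, Ramsey's theorem gives $2n+3$ cosets, which we renumber $R_0,\dots,R_{2n+2}$, such that all pairs have the same colour $L$. We show that this is impossible.

Let $J_{ab}$ be the set of elements of $U_{ab}$ with label in $L$. The set $U_{ab}$ is a lower set both in $\W(m_a,y)$ and in $\W(m_b,x)$. Two comparable elements of $U_{ab}$ are joined by a sequence of coverings inside $U_{ab}$, so by (a) their labels lie in the same component of the set of labels of $U_{ab}$. Hence $J_{ab}$ is also a lower set in $\W(m_a,y)$ and in $\W(m_b,x)$.

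For $u\in L$, the elements of $\W(x,y)$ labelled $u$ form a chain, and $I_a$ intersects it in an initial segment. Since $u$ occurs in $U_{a,a+1}$, this segment increases strictly with $a$. Thus, if we put $J_a=J_{a,a+1}$, each $J_a$ carries all the labels of $L$ and
$$J_{ab}=J_a\sqcup\dots\sqcup J_{b-1}.$$
Suppose that $a<b$ and that $h\in J_a$ and $h'\in J_b$ have linked labels. They are comparable, and the lower set $I_{a+1}$ contains $h$ but not $h'$, so $h<h'$. Now $L$ is irreducible and every vertex is linked to itself. So any two vertices of $L$ are joined by a sequence of linked vertices of $L$ with any prescribed number of steps that is at least $n$. It follows that, in $\W(x,y)$,
\begin{equation}\label{layers}
h<h'\qquad\hbox{whenever }h\in J_a,\ h'\in J_b\hbox{ and }b-a\geq n.
\end{equation}

By (\ref{layers}), the subsets $J_{n+1},J_{2n+1}$ of $J_{n+1,2n+2}$ show that $L$ is active for $(m_{n+1},y)$. The subsets $J_n,J_0$ of $J_{0,n+1}$ show that it is active for $(m_{n+1},x)$. Since $v\in L$, the choice of $m_{n+1}$ forces $L=V$.

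We can therefore pick $h_1\in J_n$ with the same label as $h_0$. Pick also $h\in J_0$ and $h'\in J_{2n+1}$ labelled $v$, so that $h<h_1<h'$ by (\ref{layers}). Both $h$ and $h'$ separate $R_0$ from $R_{2n+2}$, and $h_0$ meets these two cosets. Hence $h_0$ crosses $h$ and $h'$. But $h_0$ is comparable to $h_1$, so $h_0<h'$ or $h_0>h$. This is a contradiction.
\end{proof}

\section{The case of a product.}

Now let $V$ be any non-empty vertex set. Let $V_1,\dots,V_k$ be its components with at least two elements, and let $l$ be the number of the other components. Then
$$A=A_1\times\dots\times A_k\times\Z^l,\qquad A_j=A_{V_j},$$
and $d$ is the sum of the distances of the factors. We write $x_j$ for the coordinates of $x\in A$. Medians are computed coordinatewise. We will attach to every triple a smaller triple lying in a proper coset, and count how many of these are compatible with a given side. We need the usual partition of a tree by annuli.

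\begin{lemma}\label{rounding}
For every integer $s\geq1$ there is a map $q_s:A\to A$ that moves points by at most $4ns$ and takes at most $3^n$ values on any ball of radius $s$.
\end{lemma}

\begin{proof}
Choose a root in $T_v$. The vertices of depth less than $s$ form one class. For $j\geq1$, divide the vertices of depth in $[js,(j+1)s)$ into classes according to their ancestor at depth $(j-1)s$. Every class has diameter at most $4s$, and distinct classes with the same $j$ are more than $2s$ apart. So a ball of radius $s$ meets at most three classes. Pull back the product of these partitions by the embedding in (d), and let $q_s$ map each non-empty class to one of its points.
\end{proof}

\begin{defi}\label{type}
Let $(x,y,z)\in A^3$ have median $m$. Its {\it sides}, numbered $e=1,2,3$, are $(x,y)$, $(y,z)$ and $(z,x)$.

In each factor $\Z$, the coordinate of $m$ is the coordinate of one of the three points. We take the first such point and {\it charge} the factor to the opposite side. Let $\varepsilon\in\{1,2,3\}^l$ record these charges, and let $l_e$ be the number of factors charged to the side $e$. Thus $l_1+l_2+l_3=l$.

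Suppose that $k\geq1$. For $j\leq k$ let $R_j\subset A_j$ be the central coset of $(x_j,y_j,z_j)$, and let $s_j$ be the middle value of the three numbers
$$d(m_j,\pi_{R_j}x_j),\qquad d(m_j,\pi_{R_j}y_j),\qquad d(m_j,\pi_{R_j}z_j).$$
Let $i$ be the first index for which $s_i$ is largest, and let $t$ be the least element of $\{1,2,4,\dots\}$ with $t>s_i$. Let $R$ be the product of $R_i$ with all the other factors of $A$. It is a $v$-coset of $A$, for some $v\in V_i$, and it contains $m$. The {\it type} of the triple is $\theta=(t,v,\varepsilon)$. If $k=0$, we put $t=1$, $R=\{m\}$ and $\theta=(1,\varepsilon)$.

In both cases the {\it reduced triple} is $(x',y',z')\in R^3$, where
$$x'=\pi_R\big(x\,q_{2nt}(x^{-1}m)\big)$$
and $y',z'$ are defined in the same way.
\end{defi}

\begin{rem}\label{small}
The type is $A$-invariant, while $R$ and the reduced triple are $A$-equivariant. The points $x',y',z'$ are within $8n^2t$ of $m$, so the sides of the reduced triple have length at most $16n^2t$. If the sides of $(x,y,z)$ have length at most $r$, where $r\geq1$, then $t\leq2r$.
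\end{rem}

For $a,b\in A$, let $E^e_\theta(a,b)$ be the set of all $(R,a',b')$ obtained from triples of type $\theta$ whose side number $e$ is $(a,b)$. Here $(a',b')$ is the corresponding side of the reduced triple.

\begin{prop}\label{count}
Let $r\geq1$. There are $A$-invariant weights $\omega_t(a,b)\geq0$, defined for $d(a,b)\leq r$ and $t\in\{1,2,4,\dots\}$, such that $\sum_t\omega_t(a,b)\leq c$ and
$$|E^e_\theta(a,b)|\leq c\,\omega_t(a,b)\,(r/t)^{k+l_e}$$
for every $e$ and every type $\theta$ whose first entry $t$ is at most $2r$.
\end{prop}

\begin{proof}
If $k=0$, the coordinates of $m$ that are not charged to $e$ are determined by $a$, $b$ and $\varepsilon$. Each of the others takes at most $r+1$ values. We can take $\omega_1=1$ and $\omega_t=0$ for $t>1$.

Suppose that $k\geq1$. Let $N_t$ be the number of pairs $(j,R')$, where $j\leq k$ and $R'\subset A_j$ is admissible for $(a_j,b_j)$ with $1+d_{R'}(a_j,b_j)\geq t/2$. Put $\omega_t(a,b)=tN_t/r$. Summing a geometric series and applying Proposition \ref{packing} in each $A_j$ gives $\sum_t\omega_t(a,b)\leq c$.

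Consider a triple of type $\theta$ whose side number $e$ is $(a,b)$. Of the two numbers $d(m_j,\pi_{R_j}a_j)$ and $d(m_j,\pi_{R_j}b_j)$, the larger is at least $s_j$ and the smaller is at most $s_j$. Consequently $d_{R_j}(a_j,b_j)\geq s_j$, and $m_j$ is within $t$ of $\pi_{R_j}a_j$ or of $\pi_{R_j}b_j$. We now locate $m$ one coordinate at a time.

In the factor $A_i$ we have $1+d_{R_i}(a_i,b_i)\geq1+s_i\geq t/2$. So there are at most $N_t$ possibilities for $R_i$, and hence for $R$. Once $R_i$ is known, $m_i$ lies in one of two balls of radius $t$.

Take a factor $A_j$ with $j\neq i$, and $u\in V_j$. Let $R'$ run through the $u$-cosets of $A_j$ that intersect $I(a_j,b_j)$. Under the bijection in (b), the point $\pi_{R'}a_j$ corresponds to the lower set generated by the hyperplanes labelled $u$ that separate $a_j$ from $R'$. These lower sets are nested, so the points $\pi_{R'}a_j$ lie on a single geodesic from $a_j$ to $b_j$. By symmetry the same is true of the points $\pi_{R'}b_j$. Thus $m_j$ is within $t$ of one of $2|V_j|$ geodesics of length at most $r$, and so it lies in one of at most $cr/t$ balls of radius $2t$.

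In a factor $\Z$ that is not charged to $e$, the coordinate of $m$ is known. In a factor charged to $e$ it lies between those of $a$ and $b$, hence in one of at most $cr/t$ balls of radius $t$.

Altogether there are at most $N_t$ choices of $R$, and for each of them $m$ lies in one of at most $c(r/t)^{k-1+l_e}$ balls of radius $2nt$. By Lemma \ref{rounding}, each ball gives at most $9^n$ pairs $(a',b')$. Since $N_t=\omega_t(a,b)\,r/t$, this is the required bound.
\end{proof}

\section{How to bound the trilinear form.}

The induction leads to intersections of a subgroup with infinitely many conjugates of the groups $A_L$, and to points that are far from any fixed orbit. We therefore prove an estimate in which no orbit is preferred.

\begin{defi}
Let $H$ be a subgroup of $A$, let $Y$ be a free $H$-set, and let $p:Y\to A$ be an equivariant map. A {\it kernel} is an $H$-invariant function $f:Y^2\to{\bf R}_+$ supported on finitely many orbits. It has {\it propagation at most $r$} if $f(x,y)=0$ whenever $d(px,py)>r$. We put
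$$\|f\|^2=\sum_{H\backslash Y^2}f(x,y)^2,\qquad
T(f_1,f_2,f_3)=\sum_{H\backslash Y^3}f_1(x,y)f_2(y,z)f_3(z,x).$$
Let $K_H(r)\in[0,\infty]$ be the least constant such that
$$T(f_1,f_2,f_3)\leq K_H(r)\,\|f_1\|\,\|f_2\|\,\|f_3\|$$
for all $Y$ and $p$, and all kernels of propagation at most $r$.
\end{defi}

\begin{rem}\label{transfer}
Let $\varphi:H\to A'$ be an injective homomorphism to another right-angled Artin group, and let $\beta:A\to A'$ be a $\varphi$-equivariant $1$-Lipschitz map. Replacing $p$ by $\beta\circ p$ shows that $K_H(r)\leq K_{\varphi(H)}(r)$. We call $H$ {\it compressible} if such $\varphi$ and $\beta$ exist with $A'$ having fewer than $n$ standard generators.
\end{rem}

We use two classical results. By A. Baudisch \cite{Baudisch}, two elements of $A$ either commute or freely generate a free group. By H. Servatius \cite{Servatius}, the centralizer of a cyclically reduced element $a\neq1$ with support $S$ is the direct product of one infinite cyclic subgroup of $A_{S'}$ for each component $S'$ of $S$, and of $A_{S^\perp}$. Here $S^\perp$ is the largest set orthogonal to $S$. If $V$ is irreducible, then $S\cup S^\perp=V$ only when $S=V$. In that case the centralizer of any non-trivial element is therefore infinite cyclic, or conjugate into some $A_L$ with $L\neq V$.

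\begin{lemma}\label{dichotomy}
Write $A=A_1\times\dots\times A_k\times\Z^l$ as in Section 2. A subgroup $H$ of $A$ is compressible or contains $F_2^k\times\Z^l$.
\end{lemma}

\begin{proof}
If $H$ intersects one of the $k+l$ factors trivially, we take for $\varphi$ and $\beta$ the projection that forgets this factor. So assume that all these intersections are non-trivial. If $H\cap A_j$ contains $F_2$ for every $j\leq k$, then $H$ contains $F_2^k\times\Z^l$.

Otherwise choose $j\leq k$ such that $H\cap A_j$ does not contain $F_2$, and choose $a\neq1$ in $H\cap A_j$. Let $H_j$ be the projection of $H$ to $A_j$. It normalizes $H\cap A_j$. If some $b\in H_j$ did not commute with $a$, then $a$ and $bab^{-1}$ would generate a copy of $F_2$ in $H\cap A_j$. So $H_j$ centralizes $a$, and there are two cases. In both we modify only the factor $A_j$.

If $H_j\subset gA_Lg^{-1}$ with $L$ a proper subset of $V_j$, we replace $A_j$ by $A_L$, using $\varphi(h)=g^{-1}hg$ and $\beta(x)=g^{-1}\pi_{gA_L}(x)$.

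If $H_j=\langle b\rangle$ is infinite cyclic, we replace $A_j$ by $\Z$, using $\varphi(b^i)=i$ and
$$\beta(x)=\min_{i\in\Z}\big(i+d(b^i,x)\big).$$
The minimum exists because $d(1,b^i)\geq|i|$. The map $\beta$ is $1$-Lipschitz and satisfies $\beta(bx)=\beta(x)+1$. Since $|V_j|\geq2$, the number of generators has decreased.
\end{proof}

Abelian subgroups of $A$ have rank at most $n$, so $\delta(H)\leq3n$ for every subgroup $H$.

\begin{prop}\label{trilinear}
For every subgroup $H$ of $A$ and every $r\geq1$, we have $K_H(r)\leq c\,r^{\delta(H)/2}$.
\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=0$, then $T$ is the trace of a product of three matrices, which is at most the product of their Hilbert--Schmidt norms. Let $n\geq1$ and $\delta=\delta(H)$. If $H$ is compressible, Remark \ref{transfer} and the induction hypothesis apply. By Lemma \ref{dichotomy} we may therefore assume that
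\begin{equation}\label{large}
\delta\geq3k+l.
\end{equation}

Let $f_1,f_2,f_3$ be kernels of propagation at most $r$. Write $T(f_1,f_2,f_3)=\sum_\theta T_\theta$, according to the type $\theta$ of $(px,py,pz)$. Only types with $t\leq2r$ contribute. Fix such a type. The cosets attached to triples of this type are cosets of a single subgroup $A_L$, where $L=V\setminus\{v\}$ if $k\geq1$ and $L=\emptyset$ if $k=0$. Let ${\mathcal R}$ be a set of representatives of the $H$-orbits on $A/A_L$.

Take $R=gA_L\in{\mathcal R}$, with stabilizer $H_R=H\cap gA_Lg^{-1}$. The set $Y\times R$ is a free $H_R$-set. Conjugation identifies $H_R$ with a subgroup of $A_L$, and then $(x,u)\mapsto g^{-1}u$ is an equivariant map from $Y\times R$ to $A_L$. Define kernels on $Y\times R$ by
$$f_{e,R}\big((x,u),(y,u')\big)=
\begin{cases}f_e(x,y)&\hbox{if }(R,u,u')\in E^e_\theta(px,py),\\ 0&\hbox{otherwise.}\end{cases}$$
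By Remark \ref{small} they are $H_R$-invariant and have propagation at most $16n^2t$. Counting the $H$-orbits of tuples $(x,y,R,u,u')$ in two ways gives
\begin{equation}\label{norms}
\sum_{R\in{\mathcal R}}\|f_{e,R}\|^2=\sum_{H\backslash Y^2}f_e(x,y)^2\,|E^e_\theta(px,py)|.
\end{equation}
The same count shows that the $f_{e,R}$ are supported on finitely many orbits.

To a triple $(x,y,z)\in Y^3$ of type $\theta$ attach its coset $R$ and the triple $((x,x'),(y,y'),(z,z'))$, where $(x',y',z')$ is the reduced triple of $(px,py,pz)$. This assignment is injective and equivariant, and it preserves the product of the three kernels. Since $\delta(H_R)\leq\delta$, the induction hypothesis gives
\begin{eqnarray*}
T_\theta&\leq&\sum_{R\in{\mathcal R}}T(f_{1,R},f_{2,R},f_{3,R})\ \leq\ c\,t^{\delta/2}\sum_{R\in{\mathcal R}}\prod_{e=1}^3\|f_{e,R}\|\\
&\leq&c\,t^{\delta/2}\prod_{e=1}^3\Big(\sum_{R\in{\mathcal R}}\|f_{e,R}\|^2\Big)^{1/2}.
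\end{eqnarray*}
Define $\alpha_e(t)\geq0$ by $\alpha_e(t)^2=\sum_{H\backslash Y^2}f_e(x,y)^2\omega_t(px,py)$. By (\ref{norms}), Proposition \ref{count} and $l_1+l_2+l_3=l$,
$$T_\theta\leq c\,t^{\delta/2}(r/t)^{(3k+l)/2}\prod_{e=1}^3\alpha_e(t)\leq c\,r^{\delta/2}\prod_{e=1}^3\alpha_e(t).$$
The last step uses (\ref{large}) and $t\leq2r$. Each $t$ occurs in at most $n3^n$ types, and
$$\sum_t\prod_{e=1}^3\alpha_e(t)\leq\prod_{e=1}^3\Big(\sum_t\alpha_e(t)^2\Big)^{1/2}\leq c\,\|f_1\|\,\|f_2\|\,\|f_3\|$$
because $\sum_t\omega_t\leq c$. Summing over $\theta$ completes the induction.
\end{proof}

\begin{prop}\label{upper}
Give a subgroup $H$ of $A$ the induced length. Then $C_H(r)\leq c\,r^{\delta(H)/2}$ for all $r\geq1$.
\end{prop}

\begin{proof}
Take $Y=H$ and let $p$ be the inclusion. Kernels are then of the form $f(x^{-1}y)$ with $f\geq0$ finitely supported, and $T(f_1,f_2,f_3)=f_1*f_2*f_3(1)$. Choose $f_3(h)=f_1*f_2(h^{-1})$ and pass to absolute values. We obtain
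$$\|f_1*f_2\|_2\leq K_H(2r)\|f_1\|_2\|f_2\|_2$$
for all $f_1,f_2\in{\bf C}H$ supported in the ball of radius $r$.

Let $f$ be supported in this ball. Put $a_0=f^**f$ and $a_{j+1}=a_j*a_j$. Then
$$\|a_0\|_2\leq K_H(2r)\|f\|_2^2,\qquad\|a_{j+1}\|_2\leq K_H(2^{j+2}r)\|a_j\|_2^2.$$
Since $a_0$ is self-adjoint and the canonical trace is faithful,
$$\|f\|_*^2=\lim_j\|a_j\|_2^{1/2^j}\leq K_H(2r)\prod_{j\geq0}K_H(2^{j+2}r)^{2^{-j-1}}\,\|f\|_2^2.$$
The exponents $2^{-j-1}$ add up to $1$ and $\sum_jj2^{-j}$ converges. By Proposition \ref{trilinear}, the right-hand side is at most $c\,r^{\delta(H)}\|f\|_2^2$.
\end{proof}

\section{How to compute the degree.}

The following lower bound is well known. We include the short proof.

\begin{lemma}\label{lower}
Let $G$ be a group with any length function. If $G$ contains $F_2^k\times\Z^l$, then there is $C\geq1$ such that $C_G(r)\geq C^{-1}r^{(3k+l)/2}$ for all $r\geq1$.
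\end{lemma}

\begin{proof}
On $\Z$, the indicator function $f$ of $[-N,N]$ satisfies $\|f\|_*/\|f\|_2=\sqrt{2N+1}$.

On $F_2$, let $f(g)=3^{-|g|/2}$ for $|g|\leq2N$ and $f(g)=0$ otherwise. Then $\|f\|_2^2$ is of order $N$. Let $|g|=j\leq N$. For each of the $j+1$ reduced factorizations $g=g_1g_2$ and each $1\leq i\leq N$, there are at least $2\cdot3^{i-1}$ words $u$ of length $i$ such that $g_1u$ and $u^{-1}g_2$ are reduced. Hence $f*f(g)\geq\frac23(j+1)N3^{-j/2}$, and $\|f*f\|_2^2$ is at least of order $N^5$. So $\|f\|_*/\|f\|_2\geq\|f*f\|_2/\|f\|_2^2$ is at least of order $N^{3/2}$.

Both norms are multiplicative under tensor products, and they do not change when a function on a subgroup is extended by zero. The tensor product of these functions is supported in a ball of $G$ of radius $O(N)$. This proves the lemma for large $r$. For small $r$ it is enough to note that $C_G(r)\geq1$.
\end{proof}

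\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lower} gives the lower bounds, and Proposition \ref{upper} gives the upper bound for induced lengths. Let $G$ be finitely generated, and let $H\subset A$ have finite index in $G$. Every subgroup of finite index of $F_2^k\times\Z^l$ contains a copy of this group, so $\delta(H)=\delta(G)$. The group $H$ is finitely generated and undistorted in $G$. So on $H$ the length induced by $A$ is at most a constant times the word length of $G$. A function $f$ supported in the ball of radius $r$ of $G$ is therefore a sum of $[G:H]$ translates of functions on $H$, each of $\ell^2$ norm at most $\|f\|_2$ and supported in a ball of $A$ of radius $O(r)$. We apply Proposition \ref{upper} to each of them.
\end{proof}

For Coxeter groups we need two facts about an irreducible Coxeter group that is neither spherical nor affine. It contains $F_2$, see \cite{Harpe2}. Moreover, by P.-E. Caprace and K. Fujiwara \cite[Section 4]{CF}, a subgroup that lies in no proper parabolic subgroup contains an element $h$ acting as a rank one isometry of the Davis complex. As the action is proper, the centralizers of all the non-trivial powers of $h$ lie in one virtually cyclic subgroup $E(h)$.

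\begin{proof}[Proof of Corollary \ref{coxeter}]
By \cite{HW2} and Theorem \ref{main}, we have to show that $\delta(W)=\max\sum_iw(J_i)$. An irreducible affine group $W_J$ is virtually $\Z^{|J|-1}$, and the other infinite irreducible ones contain $F_2$. So $\delta(W)$ is at least this maximum.

Conversely, let $B=B_1\times\dots\times B_k\times Z$ be a subgroup of $W$, with $B_j\cong F_2$ and $Z\cong\Z^l$. After conjugation, the smallest parabolic subgroup containing $B$ is a standard one, $W_{J_1}\times\dots\times W_{J_p}$, with the $J_i$ irreducible. The projection of $B$ to a factor lies in no proper parabolic subgroup of that factor.

Let $\pi$ be the projection to a factor that is neither spherical nor affine. Choose a rank one element $h=\pi(b_1)\cdots\pi(b_k)\pi(z)$, with $b_j\in B_j$ and $z\in Z$. The terms of this product commute, so they lie in $E(h)$ and one of them has infinite order. That term has a non-trivial power in common with $h$. If it is $\pi(z)$, then $\pi(B)\subset E(h)$. If it is $\pi(b_j)$, let $B'_j$ be the product of the other direct factors of $B$. Then $\pi(B'_j)\subset E(h)$. If moreover $\pi(B'_j)$ is infinite, it contains a non-trivial power of $h$, and so $\pi(B_j)\subset E(h)$ too. Thus either $\pi(B)$ is virtually cyclic, or there is exactly one $j$ such that $\pi(B'_j)$ is finite. In the latter case we assign the factor to $j$.

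Each $j$ is assigned at least one factor. Otherwise all the projections of $B_j$ would be virtually abelian, and so would $B_j$. The group $Z$ has finite image in the spherical factors and in the assigned ones. Its image has rank at most $1$ in the remaining non-affine factors, and at most $|J_i|-1$ in an affine factor $W_{J_i}$. Hence $3k+l$ is at most the sum of the $w(J_i)$ over the non-spherical $J_i$.
\end{proof}

\begin{rems}
1) The theorem bounds return probabilities from below. Let $G$ be an infinite group as in Theorem \ref{main}, let $\delta=\delta(G)\geq1$, and let $\mu$ be a finitely supported symmetric probability measure on $G$, with $\rho=\|\mu\|_*$. Then for some $C$ and all $N\geq2$,
$$\mu^{*2N}(1)\geq C^{-1}\rho^{2N}(N\log N)^{-\delta/2}.$$
Indeed, truncate the expansion of $s^N$ in Chebyshev polynomials, as in \cite{Carne}. This gives a polynomial $P$ of degree $O(\sqrt{N\log N})$ with $|P(s)-s^N|\leq N^{-\delta}$ on $[-1,1]$. The theorem applied to $P(\mu/\rho)$ gives
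$$1-N^{-\delta}\leq O\big((N\log N)^{\delta/4}\big)\big(\rho^{-N}\|\mu^{*N}\|_2+N^{-\delta}\big),$$
and $\|\mu^{*N}\|_2^2=\mu^{*2N}(1)$.

2) The argument depends on medians, and on the labels of the hyperplanes through Lemma \ref{nested}. It says nothing about the optimal exponent for cocompact lattices in simple Lie groups of higher rank, where a sharp estimate is expected in \cite{BBP}.
\end{rems}

\end{document}
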